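\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\catC}{\mathbf{C}}
\newcommand{\Euc}{\mathbf{Euc}}
\newcommand{\Rig}{\mathbf{Rig}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\App}{\mathrm{App}}
\newcommand{\Abs}{\mathrm{Abs}}
\newcommand{\FV}{\mathrm{FV}}
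\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cur}{\mathrm{cur}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\To}{\Rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}[1]{\llbracket #1\rrbracket}
\newcommand{\Der}[2]{\mathsf{D}\,#1\cdot #2}
\newcommand{\ds}[3]{\tfrac{\partial #1}{\partial #2}\cdot #3}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\st}{\mathsf{t}}

\title{One Category for All the Theories\\ of the Differential and the Resource $\lambda$-Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manzonetto proved that linear reflexive objects in Cartesian closed differential categories are sound models of the untyped differential $\lambda$-calculus. The completeness theorems obtained since then build a new category from the terms of each theory.

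We show that one category, defined without reference to any syntax, is complete. It is the category $\Euc$ of Kock--Lawvere modules in the classifying topos of commutative rigs, where the derivative is given by $f(a+\eps v)=f(a)+\eps\,Df(v,a)$. The theories of its linear reflexive objects are exactly the differential $\lambda$-theories that satisfy $\lambda x.(\Der{s}{t})x=\Der{s}{t}$. If linear application is taken as part of the structure of a model, all differential $\lambda$-theories are obtained. Every theory of the resource calculus is the theory of a linear reflexive object in $\Euc$.

These results follow from an embedding theorem: every countable Cartesian closed differential category embeds in $\Euc$, preserving exponentials and derivatives, and fully if it is well-pointed. This fails for a category of the size of the continuum, but it extends to all small categories if larger rigs are allowed.
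\end{abstract}

\tableofcontents

\section*{Introduction}

A semantics of a calculus is \emph{sound} when the equations valid in each of its models form a theory of the calculus, and \emph{complete} when every theory arises in this way. For the untyped $\lambda$-calculus, reflexive objects in Cartesian closed categories are complete by a theorem of Scott and Koymans \cite{Scott80,Koymans82}. The categories in that theorem are made of $\lambda$-terms, and they vary with the theory. By contrast, each of the usual domain-theoretic semantics misses a continuum of theories \cite{Salibra01}. This paper concerns the same questions in the presence of derivatives.

\medskip
\noindent\textbf{The differential lambda calculus} of Ehrhard and Regnier \cite{ER03} adds to the $\lambda$-calculus finite sums and a linear application $\Der{s}{t}$, which differentiates $s$ in the direction $t$. Building on \cite{BCS09,BEM10}, Manzonetto \cite{Man10} proposed as its models the \emph{linear reflexive objects} of \emph{Cartesian closed differential categories}. His main theorem is that they are sound. He conjectured a completeness theorem, and pointed out that a complete semantics which is not syntactical was not known even for the ordinary $\lambda$-calculus.

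\medskip
\noindent\textbf{Known completeness results.} The journal version \cite{Man12} proves completeness for the theories in which the sum is idempotent and which are \emph{differentially extensional}, that is, satisfy $\lambda x.(\Der{s}{t})x=\Der{s}{t}$. The latter equation holds in every linear reflexive object. Cockett and Gallagher \cite{CG19} then extended the Scott--Koymans theorem to the differential calculus without assuming idempotency. In both works the category is constructed from the theory or model to be represented. The same dependence occurs in the embedding theorems of Garner \cite{Garner18} and of Garner and Lemay \cite{GL21}, whose targets are built from presheaves on the given category.

\medskip
\noindent\textbf{Euclidean semantics.} Our semantics comes from algebraic geometry over the natural numbers. A \emph{Euclidean module} assigns a $B$-module $E(B)$ to each finitely presented commutative rig $B$, functorially, so that every element of $E(B[\eps])$ is uniquely of the form $a+\eps v$. This is the Kock--Lawvere axiom \cite{Kock06}. Euclidean modules and \emph{all} natural transformations form a Cartesian closed differential category $\Euc$.

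Our main result (Theorem~\ref{thm:complete}) is that the theories of the linear reflexive objects of $\Euc$ are exactly the differentially extensional theories. So every theory that has such a model in any category already has one in $\Euc$. To reach the remaining theories, we let a model carry its linear application as a morphism subject to four equations. With this extension $\Euc$ is sound and complete for all differential $\lambda$-theories. For the resource calculus no extension is needed (Corollary~\ref{cor:resource}).

\medskip
\noindent\textbf{The embedding theorem.} The main step is that every countable Cartesian closed differential category embeds in $\Euc$ (Theorem~\ref{thm:embed}). The difficulty lies in the exponentials. The terms of the category easily give Euclidean modules, but these have far too many morphisms: any function on terms, with arbitrarily prescribed derivatives, is one. We pass to submodules generated by a generic curve, chosen so that a morphism respecting the curve has to be given by a term. The curve is parametrized by the parabola $y=(x-1)^2$. Over $\N$ this parabola has many tangent vectors but no non-zero vector field, and this forces a morphism to have the same derivatives as its term.

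\paragraph{Outline.}
Sections~\ref{sec:prelim} and~\ref{sec:calculus} fix the categorical and syntactical notions. Section~\ref{sec:models} defines the models and proves soundness. Section~\ref{sec:euc} presents the Euclidean semantics and Section~\ref{sec:embed} proves the embedding theorem. Completeness is derived in Section~\ref{sec:complete}. Section~\ref{sec:discussion} discusses related work and open questions. Two routine verifications are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rigs and Weil Rigs}

A \emph{rig} is a commutative semiring with unit. The coproduct of rigs is written $\otimes$, and $B[\eps]$ is $B$ with an element $\eps$ adjoined such that $\eps^2=0$. By a \emph{Weil rig} we mean one of the rigs
\[
W_m=\N[\eps_1,\dots,\eps_m]/(\eps_1^2,\dots,\eps_m^2)\qquad(m\ge0).
\]
The letter $W$ always denotes a Weil rig. The monomials $\eps_I=\prod_{j\in I}\eps_j$ form a basis of $W$. The \emph{body} $|s|\in\N$ of $s\in W$ is its constant coefficient. Thus $s=|s|+w$ with $w$ nilpotent, and homomorphisms between Weil rigs preserve bodies. A \emph{Weil point} of a rig $B$ is a homomorphism $\xi:B\to W$.

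For a commutative monoid $M$, the $W$-module $M\otimes W$ consists of the formal sums $\sum_I\eps_Ia_I$ with \emph{coefficients} $a_I\in M$. Additive maps $M\to M'$ and homomorphisms $W\to W'$ act on it, and the two actions commute.

\subsection{Cartesian Closed Differential Categories}

We use generalized elements, writing $f(a)$ for $f\circ a$ and $(a,b)$ for a pairing. Evaluation is $\ev:(X\To Y)\times X\to Y$, and currying is written $\Lambda$ or, on elements, $\lambda x$.

\begin{definition}[\cite{BCS09,BEM10,Man10}]
A \emph{Cartesian closed differential category} (\emph{ccdc}) is a Cartesian closed category with the following structure. Each homset is a commutative monoid, and this structure is preserved by precomposition, by postcomposition with projections and by $\Lambda$. Each $f:X\to Y$ has a derivative $Df:X\times X\to Y$, and:
\begin{enumerate}[D1.]\itemsep0pt
\item $D(f+g)=Df+Dg$ and $D0=0$;
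\item $Df(v+v',a)=Df(v,a)+Df(v',a)$ and $Df(0,a)=0$;
\item $D\,\Id(v,a)=v$ and $D\pi_i(v,a)=\pi_i(v)$;
\item $D\langle f,g\rangle=\langle Df,Dg\rangle$;
\item $D(f\circ g)(v,a)=Df(Dg(v,a),g(a))$;
\item $DDf((v,0),(v',a))=Df(v,a)$;
\item $DDf((0,v),(v',a))=DDf((0,v'),(v,a))$;
\item $D(\Lambda f)(v,c)=\lambda x.Df((v,0),(c,x))$.
\end{enumerate}
\end{definition}

A morphism $f$ is \emph{linear} if $Df(v,a)=f(v)$; it is then additive. A morphism $f$ of two arguments is \emph{bilinear} if $Df((a',0),(a,b))=f(a',b)$ and $Df((0,b'),(a,b))=f(a,b')$. We set
\[
\partial(p,b)=\lambda x.\,D\ev((0,b),(p,x))\qquad(p:X\To Y,\ b:X).
\]
Applying D8 to $\Lambda(\ev)=\Id$ and using D2 gives
\begin{equation}\label{eq:Dev}
D\ev((p',b'),(p,b))=\ev(p',b)+\ev(\partial(p,b'),b).
\end{equation}
In particular $\ev$ is additive in its first argument. By D6--D8, the morphism $\partial$ is bilinear and $\partial(\partial(p,b),b')=\partial(\partial(p,b'),b)$.

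A ccdc is \emph{well-pointed} if parallel morphisms that agree on all points $1\to X$ are equal.

\begin{definition}
An \emph{embedding} of ccdc's is a faithful functor $J$ that preserves $+$, $0$ and $D$, and whose comparison morphisms $J1\to1$, $J(X\times Y)\to JX\times JY$ and $J(X\To Y)\to(JX\To JY)$ are linear isomorphisms. These isomorphisms are left implicit.
\end{definition}

\section{The Differential Lambda Calculus}\label{sec:calculus}

\subsection{Terms and Substitutions}

We use the syntax of \cite{Man10}. Terms and simple terms are given by
\[
S,T::=0\mid s\mid s+T,\qquad\qquad s,t::=x\mid\lambda x.s\mid sT\mid\Der{s}{t}.
\]
They are taken up to $\alpha$-conversion, the commutative monoid laws, and the permutative equality $\Der{(\Der{s}{t})}{t'}=\Der{(\Der{s}{t'})}{t}$. The expressions $\lambda x.S$, $ST$ and $\Der{S}{T}$ are defined by additivity in $S$, and the last one also in $T$. Substitution is written $S\{T/x\}$. The \emph{differential substitution} $S'=\ds{S}{x}{T}$ is additive in $S$, and is defined by $x'=T$, $y'=0$ for $y\ne x$, and
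\[
(\lambda y.s)'=\lambda y.s',\qquad (sS)'=s'S+(\Der{s}{S'})S,\qquad(\Der{s}{t})'=\Der{s'}{t}+\Der{s}{t'}.
\]

\subsection{Differential Lambda Theories}

\begin{definition}
A \emph{differential $\lambda$-theory} is a congruence on terms that contains
\[
(\beta)\quad(\lambda x.s)T=s\{T/x\},\qquad\qquad(\beta_D)\quad\Der{(\lambda x.s)}{t}=\lambda x.\ds{s}{x}{t}.
\]
It is \emph{extensional} if it contains $\lambda x.sx=s$, and \emph{differentially extensional} if it contains $\lambda x.(\Der{s}{t})x=\Der{s}{t}$, where $x$ is fresh.
\end{definition}

In \cite{Man10} the compatibility rules have a simple term on the left. This gives the same notion, since $S$ is equal to the simple term $(\lambda x.x)S$. By $(\beta)$ and $(\beta_D)$, a theory is closed under both kinds of substitution.

The least theory $\lambda\beta^d$ is not differentially extensional. Indeed reduction is confluent \cite{ER03,Vaux07}, and $\Der{y}{z}$ and $\lambda x.(\Der{y}{z})x$ are different normal forms.

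\section{Categorical Models of the Differential Lambda Calculus}\label{sec:models}

\subsection{Linear Reflexive Objects and Linear Applications}

A \emph{linear reflexive object} $\cU=(U,\App,\Abs)$ in a ccdc consists of linear morphisms $\App:U\to(U\To U)$ and $\Abs:(U\To U)\to U$ with $\App\circ\Abs=\Id$. It is \emph{extensional} if also $\Abs\circ\App=\Id$.

\begin{definition}
A \emph{linear application} on $\cU$ is a morphism $\delta:U\times U\to U$ such that:
\begin{enumerate}[L1.]\itemsep0pt
\item $\delta$ is bilinear;
\item $\delta(\delta(a,b),b')=\delta(\delta(a,b'),b)$;
\item $\App(\delta(a,b))=\partial(\App(a),b)$;
\item $\delta(\Abs(p),b)=\Abs(\partial(p,b))$.
\end{enumerate}
We call the pair $(\cU,\delta)$ a \emph{model}.
\end{definition}

For $\FV(S)\subseteq\{x_1,\dots,x_n\}$, the interpretation $\Int{S}_{\vec x}:U^n\to U$ is additive in $S$, and is given by $\Int{x_i}=\pi_i$ and
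\[
\Int{sT}=\ev(\App\Int{s},\Int{T}),\qquad\Int{\lambda y.s}_{\vec x}=\Abs(\Lambda\Int{s}_{\vec x,y}),\qquad\Int{\Der{s}{t}}=\delta(\Int{s},\Int{t}).
\]
Let $\Th(\cU,\delta)$ be the set of equations whose two sides have the same interpretation. The choice of $\vec x$ does not matter, because projections have sections.

By the properties of $\partial$ stated above, every $\cU$ has the \emph{canonical} linear application
\[
\delta_0(a,b)=\Abs(\partial(\App(a),b)).
\]
The interpretation for $\delta_0$ is the one defined in \cite{Man10}, and we write $\Th(\cU)$ for $\Th(\cU,\delta_0)$.

\subsection{Soundness}

For $\delta=\delta_0$ the first assertion below is Manzonetto's soundness theorem, and we follow his proof.

\begin{theorem}[Soundness]\label{thm:sound}
For every model, $\Th(\cU,\delta)$ is a differential $\lambda$-theory. It is differentially extensional if and only if $\delta=\delta_0$. It is extensional if and only if $\cU$ is.
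\end{theorem}

\begin{proof}
By L1 and L2, the interpretation respects the identifications and abbreviations of Section~\ref{sec:calculus}. So $\Th(\cU,\delta)$ is a congruence. A routine induction gives $\Int{S\{T/y\}}_{\vec x}=\Int{S}_{\vec x,y}\circ\langle\Id,\Int{T}_{\vec x}\rangle$, and $(\beta)$ follows from $\App\circ\Abs=\Id$.

Let $y\notin\FV(T)$. For $f$ with domain $U^n\times U$, put $f'(c,y)=Df((0,\Int{T}(c)),(c,y))$. We show by induction that $\Int{\ds{S}{y}{T}}=\Int{S}'$. Variables and sums follow from D1 and D3, abstractions from D8 and the linearity of $\Abs$, and linear applications from L1. For an application, \eqref{eq:Dev} and the linearity of $\App$ give
\[
\Int{sS}'=\ev(\App\Int{s}',\Int{S})+\ev\big(\partial(\App\Int{s},\Int{S}'),\Int{S}\big).
\]
By L3 the last summand is $\ev(\App(\delta(\Int{s},\Int{S}')),\Int{S})$, as required. Taking $T=t$ and using L4, we get $\Int{\Der{(\lambda y.s)}{t}}=\Abs(\partial(\Lambda\Int{s},\Int{t}))=\Abs(\Lambda(\Int{s}'))$. This is $(\beta_D)$.

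Finally, $\Int{\lambda x.sx}=\Abs(\App\Int{s})$ for fresh $x$, and $\Abs\circ\App\circ\delta=\delta_0$ by L3. This gives the two equivalences.
\end{proof}

\subsection{Term Models}

The next statement is a version of the Scott--Koymans construction. For differentially extensional theories we claim no novelty for it; see \cite{Man12,CG19}. A proof for the present syntax, which also covers the other theories, is in Appendix~\ref{app:term}.

\begin{proposition}\label{prop:term}
For every differential $\lambda$-theory $\cT$ there is a countable ccdc $\catC_\cT$ containing a model whose theory is $\cT$.
\end{proposition}

\section{The Euclidean Semantics}\label{sec:euc}

\begin{convention}
Let $K$ be either a singleton or an infinite set, and let $\mu$ be the cardinality of $\N^K$. If $K$ is a singleton, $\Rig_K$ is the category of finitely presented rigs. Otherwise it is the category of rigs of cardinality at most $|K|$. We work with a skeleton, which has at most $\mu$ morphisms. The rigs $B,C$ below range over $\Rig_K$. Only the singleton case, where $\mu=\aleph_0$, is needed for completeness.
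\end{convention}

\subsection{Euclidean Modules}

\begin{definition}
A \emph{module} is a functor $E:\Rig_K\to\mathbf{Set}$ with a $B$-module structure on each $E(B)$, natural in $B$. It is \emph{Euclidean} if, for every $B$, the map
\[
E(B)\times E(B)\to E(B[\eps]),\qquad(a,v)\mapsto a+\eps v
\]
is bijective. The category $\Euc_K$ has the Euclidean modules as objects, and all natural transformations of the underlying functors as morphisms. When $K$ is a singleton we write $\Euc$.
\end{definition}

Given $f:E\to F$, we define $Df$ by $f(a+\eps v)=f(a)+\eps\,Df(v,a)$. The constant part is indeed $f(a)$, by naturality along $\eps\mapsto0$. Naturality along $\eps\mapsto d$ gives
\begin{equation}\label{eq:KL}
f(a+dv)=f(a)+d\,Df(v,a)\qquad(a,v\in E(B),\ d\in B,\ d^2=0).
\end{equation}
The following is a standard argument of synthetic differential geometry; compare \cite{Kock06,CC14,Gallagher18}. We include it to show that negatives are not used.

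\begin{theorem}\label{thm:euc}
$\Euc_K$ is a ccdc. A morphism is linear if and only if its components are module homomorphisms.
\end{theorem}

\begin{proof}
Products and sums are pointwise, and D1, D3, D4, D5 are immediate. Applying \eqref{eq:KL} twice over $B[\eps]$ gives
\[
f(a+\eps v+\eps v')=f(a+\eps v)+\eps\,Df(v',a+\eps v)=f(a)+\eps\,Df(v,a)+\eps\,Df(v',a),
\]
which proves D2. Taking $d=b\eps$ in \eqref{eq:KL} gives $Df(bv,a)=b\,Df(v,a)$. So $Df(-,a)$ is a module homomorphism. This yields D6 and the description of the linear morphisms. Both sides of D7 are the coefficient of $\eps_1\eps_2$ in $f(a+\eps_1v+\eps_2v')$.

In the functor category, $(E\To F)(B)$ is the set of natural families of functions $\Phi_\beta:E(C)\to F(C)$, indexed by the homomorphisms $\beta:B\to C$. It is a module under the pointwise operations, so $\Lambda$ is additive. Put $\mathbb D=\Hom(\N[\eps],-)$. Since $B[\eps]=B\otimes\N[\eps]$, a module $F$ is Euclidean exactly when the canonical map $F\times F\to(\mathbb D\To F)$ is invertible. The functor $E\To-$ commutes with products and with $\mathbb D\To-$, so $E\To F$ is Euclidean whenever $F$ is. Axiom D8 is obtained by currying the equation $f(c+\eps v,x)=f(c,x)+\eps\,Df((v,0),(c,x))$.
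\end{proof}

\begin{remark}
Rigs cannot be replaced by rings. In a linear reflexive object the map $x\mapsto x+a$ has a fixed point for every $a$, so subtraction would force $a=0$.
\end{remark}

\subsection{Families on Weil Points}

For a commutative monoid $M$, let $\widehat M(B)$ be the set of \emph{families} $q$ that assign an element $q(\xi)\in M\otimes W$ to each Weil point $\xi:B\to W$, in such a way that $q(\theta\xi)=\theta q(\xi)$ for all $\theta:W\to W'$. This is a module: for $\beta:B\to C$ and $b\in B$ we put $(\beta q)(\eta)=q(\eta\beta)$ and $(bq)(\xi)=\xi(b)q(\xi)$. We regard elements of $M$ as constant families. By the Yoneda lemma, $\widehat M(W)=M\otimes W$.

The \emph{components} $q_0,q_1\in\widehat M(B)$ of $q\in\widehat M(B[\eps])$ are defined by
\[
q(\xi[\eps])=q_0(\xi)+\eps q_1(\xi),\qquad\text{where }\xi[\eps]:B[\eps]\to W[\eps]\text{ extends }\xi.
\]

\begin{lemma}\label{lem:hat}
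Every submodule of $\widehat M$ that is closed under taking components is Euclidean.
\end{lemma}

\begin{proof}
Every Weil point of $B[\eps]$ is some $\xi[\eps]$ followed by a map $W[\eps]\to W$, $\eps\mapsto d$. Hence $q=q_0+\eps q_1$. Evaluating at the points $\xi[\eps]$ shows that this decomposition is unique.
\end{proof}

\section{The Embedding Theorem}\label{sec:embed}

\begin{theorem}[Embedding]\label{thm:embed}
Every ccdc $\catC$ with at most $\mu$ morphisms has an embedding into $\Euc_K$. If $\catC$ is well-pointed, the embedding can be chosen full.
\end{theorem}

In particular every countable ccdc embeds in $\Euc$, and every small ccdc embeds in some $\Euc_K$. We fix $\catC$ for the proof. We first describe a curve whose values are variables, and the families that can be built from it. We then give values to these variables generically.

\subsection{Terms and Their Weil Extensions}

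A \emph{site} is a triple $i=(X,n,l)$, where $X$ is an object of $\catC$, $n\in\N$ is the \emph{position} and $l\in\N^K$ is the \emph{label}. To each site we attach two \emph{site variables} $\su_i,\sv_i$ of type $X$. We also fix a set $V$ of further variables. It is empty if $\catC$ is well-pointed, and otherwise contains countably infinitely many variables of each type.

In this section a \emph{term} of type $X$ is a term of the internal language of $\catC$: a morphism into $X$ from the product of the types of finitely many variables, up to the addition of dummy variables. Since every object has the point $0$, adding dummy variables does not identify distinct morphisms. A term \emph{avoids} a variable if it can be written without it. Let $A^+_X$ be the monoid of terms of type $X$, and let $A_X$ be the submonoid of those that avoid all site variables. We omit the type when it is clear.

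A \emph{substitution} replaces site variables by terms of the same type and fixes $V$. It is a \emph{valuation} if its values lie in $A$. Substitutions and abstractions $\lambda\su$ are additive, so they act on $A^+\otimes W$ coefficientwise. We have:
\begin{equation}\label{eq:sep}
\text{two distinct elements of $A^+_X\otimes W$ remain distinct under some valuation.}
\end{equation}
If $V$ is empty, this is well-pointedness applied to one coefficient. Otherwise, rename the site variables that occur by distinct unused variables of $V$.

Morphisms of $\catC$ act on terms by composition. The next lemma extends this action to Weil rigs. It is a case of the action of Weil rigs on a tangent category \cite{CC14,Leung17}; a direct proof is in Appendix~\ref{app:weil}.

\begin{lemma}\label{lem:weil}
Each $f:X\to Y$ induces maps $f_W:A^+_X\otimes W\to A^+_Y\otimes W$, extending composition with $f$, such that:
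\begin{enumerate}[(i)]\itemsep0pt
\item they are natural in $W$, commute with substitutions, and map $A_X\otimes W$ into $A_Y\otimes W$;
\item $f\mapsto f_W$ preserves identities, composition, projections, pairing and finite sums;
\item $f_{W[\eps]}(a+\eps v)=f_W(a)+\eps\,(Df)_W(v,a)$;
\item $\ev_W$ is a homomorphism of $W$-modules in its first argument.
\end{enumerate}
\end{lemma}

We drop the subscript $W$. By (ii), equations between morphisms of $\catC$ hold for elements of $A^+\otimes W$. By (iv), for $p\in A^+_{X\To Y}\otimes W$ and a variable $\su$ of type $X$,
\begin{equation}\label{eq:eta}
p=\lambda\su.\ev(p,\su)\qquad\text{if $p$ avoids $\su$.}
\end{equation}
Together with \eqref{eq:sep} this gives:
\begin{equation}\label{eq:ext}
p\in A_{X\To Y}\otimes W\text{ is determined by the elements $\ev(p,a)$, $a\in A_X$.}
\end{equation}

\subsection{A Rigid Parabola}

Consider the rigs
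\[
P_0=\N[\sx,\sy]/(\sy+2\sx=\sx^2+1),\qquad P=P_0[\st_k:k\in K].
\]
Both belong to $\Rig_K$. Let $l$ be a label and let $s\in W$ have $|s|\ge1$. Then $s-1\in W$, and we denote by $(s,l)$ the Weil point of $P$ given by $\sx\mapsto s$, $\sy\mapsto(s-1)^2$, $\st_k\mapsto l_k$.

For each object $X$ we define the \emph{curve} $z^X\in\widehat{A^+_X}(P)$. Given $\zeta:P\to W$, write $\zeta(\sx)=n+w$ with $w$ nilpotent, and set
\[
z^X(\zeta)=\su_i+w\,\sv_i,\qquad\text{where }i=\big(X,\,n,\,(|\zeta(\st_k)|)_{k\in K}\big).
\]
This is natural, because homomorphisms of Weil rigs preserve bodies.

The affine line can be moved infinitesimally along itself, by $\sx\mapsto\sx+\eps$. The next lemma shows that the parabola cannot.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\varphi:P_0\to W\otimes P_0$ be a homomorphism, and let $H\in W[\sx,\sy]$ represent $\varphi(\sx)$. For $s\in W$ with $|s|\ge3$ put $s^\varphi=H(s,(s-1)^2)$. Then one of the following holds for all such $s$:
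\[
\text{\rm(i) }|s^\varphi|=|H(0,0)|,\qquad\text{\rm(ii) }|s^\varphi|>|s|,\qquad\text{\rm(iii) }s^\varphi=s.
\]
\end{lemma}

\begin{proof}
Let $h\in\N[\sx,\sy]$ be obtained from $H$ by taking the bodies of its coefficients. For $n=|s|$ we have $|s^\varphi|=h(n,(n-1)^2)$. If $h$ is constant, (i) holds. For $n\ge3$, every monomial other than $1$ and $\sx$ takes a value greater than $n$ at $(n,(n-1)^2)$. So (ii) holds if $h$ is neither constant nor $\sx$.

Suppose that $h=\sx$. Substituting $(\sx-1)^2$ for $\sy$ gives a homomorphism $W\otimes P_0\to(W\otimes\mathbb Z)[\sx]$. Write the images of $\varphi(\sx)$ and $\varphi(\sy)$ as
\[
\tilde H=\sx+\sum_{I\ne\emptyset}\eps_IH_I(\sx),\qquad\qquad(\tilde H-1)^2=\sum_I\eps_IG_I(\sx).
\]
All $H_I$ and $G_I$ are sums of polynomials $\sx^a(\sx-1)^{2b}$, so they are non-negative on the real interval $(0,1)$. If $I\neq\emptyset$ is minimal with $H_I\ne0$, then $G_I=2(\sx-1)H_I$. This forces $H_I$ to vanish on $(0,1)$, a contradiction. Therefore $\tilde H=\sx$, and (iii) holds because $W$ embeds in $W\otimes\mathbb Z$.
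\end{proof}

\subsection{Tame Families}

For a finite list $e$ of elements of modules $A^+_X\otimes W$, let $\langle e\rangle$ be the set of all elements $f(t,e)$, where $f$ is a morphism of $\catC$ and $t\in A\otimes W$. This set is closed under the action of morphisms. It is also closed under multiplication by $w\in W$, since $wa=\ev(w\,\lambda\su.\su,a)$ by Lemma~\ref{lem:weil}(iv).

\begin{definition}
A \emph{probe} on $B$ is a pair $(X,\varphi)$, where $X$ is an object and $\varphi:P\to B\otimes W_m$ for some $m$. For $\xi:B\to W$, the element $z^X((\xi\otimes W_m)\circ\varphi)$ lies in $(A^+_X\otimes W)\otimes W_m$. Its $2^m$ coefficients in $A^+_X\otimes W$ are the \emph{readings} of the probe at $\xi$.

A family $q\in\widehat{A^+_Y}(B)$ is \emph{tame} if there are finitely many probes on $B$ such that, for every $\xi$, we have $q(\xi)\in\langle e\rangle$, where $e$ lists their readings at $\xi$.
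\end{definition}

The probes must not depend on $\xi$, but the $f$ and $t$ in $q(\xi)=f(t,e)$ may.

\begin{lemma}\label{lem:tame}
The curves $z^X$ and all families in $\widehat{A_Y}(B)$ are tame. Tame families are closed under homomorphisms $\beta:B\to C$, multiplication by scalars, pointwise application of a morphism of $\catC$ to a tuple, and taking components.
\end{lemma}

\begin{proof}
For $z^X$ use the identity of $P$ as probe; for families in $\widehat{A_Y}(B)$ use no probe. For $\beta q$, compose the probes of $q$ with $\beta\otimes W_m$. Scalars and morphisms are covered by the closure properties of $\langle e\rangle$.

A probe $P\to B[\eps]\otimes W_m$ is also a probe $P\to B\otimes W_{m+1}$ on $B$. Its readings at $\xi[\eps]$ have the form $e_0+\eps e_1$, where $e_0,e_1$ list its readings at $\xi$ as a probe on $B$. By Lemma~\ref{lem:weil}(iii),
\[
f(t_0+\eps t_1,e_0+\eps e_1)=f(t_0,e_0)+\eps\,Df((t_1,e_1),(t_0,e_0)).
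\]
So the components of a tame family are tame.
\end{proof}

\subsection{The Abstraction Lemma}

A \emph{condition} $\gamma$ assigns values in $A$ to both variables of fewer than $\mu$ sites. It acts as the substitution that fixes all other variables.

Let $X$ be an object and $q\in\widehat{A^+_Y}(B\otimes P)$. A Weil point of $B\otimes P$ is a pair $(\xi,\zeta)$ of Weil points with the same codomain. We say that $\gamma$ \emph{refutes} $(X,q)$ if, for some $\xi,\zeta,\zeta'$,
\[
\gamma z^X(\zeta)=\gamma z^X(\zeta')\qquad\text{and}\qquad\gamma q(\xi,\zeta)\ne\gamma q(\xi,\zeta'),
\]
and these four elements avoid all site variables. Every valuation extending $\gamma$ then satisfies the same two relations. We say that $\gamma$ is \emph{safe} for $(X,q)$ if no extension of $\gamma$ by finitely many sites refutes $(X,q)$.

If $\gamma$ is safe, then every substitution $\sigma$ extending $\gamma$ satisfies
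\begin{equation}\label{eq:safe}
\sigma z^X(\zeta)=\sigma z^X(\zeta')\quad\Longrightarrow\quad\sigma q(\xi,\zeta)=\sigma q(\xi,\zeta').
\end{equation}
Indeed, if this failed, \eqref{eq:sep} would give a valuation $\rho$ for which it also fails for $\rho\sigma$. Extending $\gamma$ by the values of $\rho\sigma$ at the finitely many sites involved would refute $(X,q)$.

\begin{lemma}[Abstraction]\label{lem:abs}
Let $q\in\widehat{A^+_Y}(B\otimes P)$ be tame, let $X$ be an object and let $l$ be a label. There is a tame $p\in\widehat{A^+_{X\To Y}}(B)$ such that
\[
\gamma q(\xi,\zeta)=\ev\big(\gamma p(\xi),\gamma z^X(\zeta)\big)\qquad\text{for all }(\xi,\zeta),
\]
whenever $\gamma$ is safe for $(X,q)$ and is defined at no site with label $l$.
\end{lemma}

\begin{proof}
Let $(X_j,\varphi_j)$ be probes for $q$, with $\varphi_j:P\to B\otimes P\otimes W_{m_j}$. Represent $\varphi_j(\sx)$ by a polynomial over $B$, substitute $l_k$ for each $\st_k$, and let $\kappa_j\in B$ be the constant term of the result.

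Fix $\xi:B\to W$. Call $n\in\N$ \emph{good} if $n\ge3$ and $n>|\xi(\kappa_j)|$ for all $j$. Write $\su_n,\sv_n$ for the variables of the site $(X,n,l)$. Abbreviate $q(\xi,(s,l))$ to $q(s)$ and $z^X(s,l)$ to $z(s)$.

\smallskip
\emph{Step 1: abstraction at one point.} Let $s=n+w\in W$ with $n$ good and $w$ nilpotent. Restricting $\varphi_j$ to $P_0$ and applying $\xi$ and $\st_k\mapsto l_k$ gives a homomorphism $P_0\to(W\otimes W_{m_j})\otimes P_0$, to which we apply Lemma~\ref{lem:rigid}. The readings of the $j$-th probe at $(\xi,(s,l))$ involve a single site $i$. In case (i) its position is smaller than every good number. In case (ii) it is greater than $n$. In case (iii) it is $n$, one reading is $\su_i+w\sv_i$, and the others are $0$.

So each reading either equals $z(s)$, or avoids $\su_{n'},\sv_{n'}$ for all good $n'\le n$. Let $e'$ list the readings of the second kind. By tameness, $q(s)=f(t,e',z(s))$ for some morphism $f$ and some $t\in A\otimes W$. Putting $p_s=(\Lambda f)(t,e')$, we obtain
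\begin{equation}\label{eq:ps}
q(s)=\ev(p_s,z(s)),\qquad p_s\in\langle e'\rangle,\qquad p_s\text{ avoids $\su_{n'},\sv_{n'}$ for all good $n'\le n$.}
\end{equation}
Substituting $0$ for $\sv_n$ and using \eqref{eq:eta} gives
\begin{equation}\label{eq:psformula}
p_s=\lambda\su_n.\big(q(s)\{0/\sv_n\}\big).
\end{equation}
In particular $p_s$ does not depend on the choice of $f$ and $t$.

\smallskip
\emph{Step 2: the family $p$.} Put $b=2+\sum_j\kappa_j$. Let $\psi:B\otimes P\to B$ be the identity on $B$ and send $\sx\mapsto1+b$, $\sy\mapsto b^2$, $\st_k\mapsto l_k$. Then $\xi\psi=(\xi,(s,l))$ for $s=1+\xi(b)$, and $|s|$ is good. Define $p(\xi)=p_s$ for this $s$.

Replacing $\xi$ by $\theta\xi$ does not change $|s|$, so $p$ is natural by \eqref{eq:psformula}. By \eqref{eq:ps} it is tame, with probes $(X_j,(\psi\otimes W_{m_j})\circ\varphi_j)$.

\smallskip
\emph{Step 3: use of safety.} Let $\gamma$ be as in the statement. It fixes all $\su_n,\sv_n$, and it introduces no site variable into a term.

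(a) \emph{If $n$ is good and $w$ is nilpotent, then $\gamma p_{n+w}=\gamma p_n$.} Extend $\gamma$ to $\sigma$ by $\sv_n\mapsto0$. Then $\sigma z(n+w)=\su_n=\sigma z(n)$. By \eqref{eq:safe} and \eqref{eq:ps} we have $\ev(\gamma p_{n+w},\su_n)=\ev(\gamma p_n,\su_n)$, and \eqref{eq:eta} applies.

(b) \emph{For every $\zeta:P\to W$ and all sufficiently large $n$, we have $\gamma q(\xi,\zeta)=\ev(\gamma p_n,\gamma z^X(\zeta))$.} Write $z^X(\zeta)=\su_i+w\sv_i$. Let $n$ be good, greater than the position of $i$, and such that $q(\xi,\zeta)$ avoids $\su_n,\sv_n$. Extend $\gamma$ to $\sigma$ by $\su_n\mapsto\gamma\su_i$ and $\sv_n\mapsto\gamma\sv_i$. Then $\sigma z(n+w)=\gamma z^X(\zeta)=\sigma z^X(\zeta)$. By \eqref{eq:safe} and \eqref{eq:ps},
\[
\gamma q(\xi,\zeta)=\sigma q(\xi,\zeta)=\sigma q(n+w)=\ev(\gamma p_{n+w},\gamma z^X(\zeta)),
\]
and we conclude by (a).

(c) \emph{The element $\gamma p_n$ is the same for all good $n$.} Let $n'$ be good and apply (b) to $\zeta=(n',l)$. For all large $n$ we get $\ev(\gamma p_{n'},\su_{n'})=\ev(\gamma p_n,\su_{n'})$. By \eqref{eq:ps} both $\gamma p_{n'}$ and $\gamma p_n$ avoid $\su_{n'}$, so they are equal by \eqref{eq:eta}.

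By (a) and (c), $\gamma p(\xi)=\gamma p_n$ for all good $n$. The lemma now follows from (b).
\end{proof}

\subsection{Defining the Embedding}\label{ssec:J}

For each $q,X,l$, fix one family $p$ as in Lemma~\ref{lem:abs}. Let $\cS_Y(B)\subseteq\widehat{A^+_Y}(B)$ be the least collection of sets that contains the curves and the constants from $A$, and is closed under the operations of Lemma~\ref{lem:tame} and the operations $q\mapsto p$. All its members are tame. There are at most $\mu$ generators and at most $\mu$ operations, all finitary, so it has at most $\mu$ members.

We construct an increasing sequence of conditions $(\gamma_\alpha)_{\alpha<\mu}$ that meets the following requirements.
\begin{enumerate}[R1.]\itemsep0pt
\item For each site, some $\gamma_\alpha$ is defined at it.
\item For each $X$ and $a,v\in A_X$, some $\gamma_\alpha$ sends $(\su_i,\sv_i)$ to $(a,v)$, for a site $i=(X,1,l)$.
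\item For each $X$ and $q\in\cS_Y(B\otimes P)$, some $\gamma_\alpha$ refutes $(X,q)$ or is safe for it.
\end{enumerate}
There are $\mu$ requirements. We treat one at each step and take unions at limits. Each is met by adding finitely many sites: for R2 use a label not used so far, and for R3 pass to a refuting extension unless the current condition is safe. So each $\gamma_\alpha$ is defined at fewer than $\mu$ sites. Let $c$ be the valuation $\bigcup_\alpha\gamma_\alpha$, and define
\[
JX(B)=\{cq\mid q\in\cS_X(B)\}\subseteq\widehat{A_X}(B),\qquad\qquad Jf(e)(\xi)=f(e(\xi)).
\]

\begin{lemma}\label{lem:J}
$J$ is a faithful functor $\catC\to\Euc_K$ that preserves finite products, $+$, $0$ and $D$. Moreover $JX(W)=A_X\otimes W$.
\end{lemma}

\begin{proof}
The valuation $c$ commutes with all the operations of Lemma~\ref{lem:tame}. So $JX$ is a submodule closed under components, hence Euclidean by Lemma~\ref{lem:hat}, and $Jf$ maps $JX$ into $JY$. Since $JX(W)$ is a $W$-module containing $A_X$, it is all of $A_X\otimes W$.

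By Lemma~\ref{lem:weil}(ii), $J$ is a functor preserving $+$ and $0$. It preserves products because $\cS$ is closed under pairing, and it preserves $D$ by Lemma~\ref{lem:weil}(iii). If $f\ne g$, then $f(\su)\ne g(\su)$ for a site variable $\su$. By \eqref{eq:sep}, $f(a)\ne g(a)$ for some $a\in A_X=JX(\N)$. So $J$ is faithful.
\end{proof}

\begin{lemma}\label{lem:exp}
The comparison morphism $J(X\To Y)\to(JX\To JY)$ is a linear isomorphism.
\end{lemma}

\begin{proof}
Its components are module homomorphisms by Lemma~\ref{lem:weil}(iv). They are injective by \eqref{eq:ext}. It remains to prove that they are surjective.

Let $\Phi\in(JX\To JY)(B)$. For each Weil point $\xi:B\to W$ it gives a function $\Phi_\xi:A_X\otimes W\to A_Y\otimes W$. By naturality,
\begin{equation}\label{eq:pointwise}
\Phi_\beta(e)(\eta)=\Phi_{\eta\beta}(e(\eta))\qquad(\beta:B\to C,\ e\in JX(C),\ \eta:C\to W).
\end{equation}
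So it suffices to find $p\in J(X\To Y)(B)$ such that, for all $\xi$,
\begin{equation}\label{eq:goal}
\Phi_\xi(e)=\ev(p(\xi),e)\qquad\text{for all }e\in A_X\otimes W.
\end{equation}

\emph{Arguments of the form $a+dv$.} Apply $\Phi$ over $B\otimes P$ to the image of $cz^X$. The result is $cq$ for some $q\in\cS_Y(B\otimes P)$, and \eqref{eq:pointwise} gives
\[
cq(\xi,\zeta)=\Phi_\xi(cz^X(\zeta)).
\]
Hence no $\gamma_\alpha$ refutes $(X,q)$. By R3, some $\gamma_\alpha$ is safe for it. Choose a label $l$ that this condition does not use. Let $p^+\in\cS$ be the family provided by Lemma~\ref{lem:abs}, and put $p=cp^+$. Since $c\gamma_\alpha=c$, we obtain
\[
\Phi_\xi(cz^X(\zeta))=\ev(p(\xi),cz^X(\zeta))\qquad\text{for all }(\xi,\zeta).
\]
Let $a,v\in A_X$ and let $d\in W$ satisfy $d^2=0$. By R2, $a+dv=cz^X(1+d,l')$ for some label $l'$. So \eqref{eq:goal} holds for $e=a+dv$.

\emph{General arguments.} We have now attached such a $p$ to every $B$ and every $\Phi$. Each $e\in A_X\otimes W$ can be written $a+d_1v_1+\dots+d_rv_r$, with $a,v_j\in A_X$ and $d_j^2=0$. We prove \eqref{eq:goal} by induction on $r$, for all $B$ and $\Phi$ at once. The cases $r\le1$ have been treated.

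Let $r\geq2$. Define $\Psi\in(JX\To JY)(B[\eps])$ by $\Psi_\beta(e)=\Phi_{\beta|_B}(e+\beta(\eps)v_r)$, and let $\bar p$ be the family attached to $\Psi$. Let $\xi':B[\eps]\to W$ extend $\xi$ by $\eps\mapsto d_r$. Currying the morphism $((p,b),x)\mapsto\ev(p,x+b)$ of $\catC$, we find $p'\in A_{X\To Y}\otimes W$ such that
\[
\ev(p',e)=\ev(p(\xi),e+d_rv_r)\qquad\text{for all }e\in A_X\otimes W.
\]
For $a'\in A_X$, the cases already treated give
\[
\ev(\bar p(\xi'),a')=\Psi_{\xi'}(a')=\Phi_\xi(a'+d_rv_r)=\ev(p',a').
\]
Thus $\bar p(\xi')=p'$ by \eqref{eq:ext}. Put $e'=a+\sum_{j<r}d_jv_j$. The induction hypothesis for $\Psi$ yields
\[
\Phi_\xi(e'+d_rv_r)=\Psi_{\xi'}(e')=\ev(p',e')=\ev(p(\xi),e'+d_rv_r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
By Lemmas~\ref{lem:J} and~\ref{lem:exp}, $J$ is an embedding. Since $\N$ is the initial rig, the morphisms $JX\to JY$ are the elements of $(JX\To JY)(\N)\cong A_{X\To Y}$. If $\catC$ is well-pointed then $V=\emptyset$, so $A_{X\To Y}\cong\catC(X,Y)$, and $f$ corresponds to $Jf$. Thus $J$ is full.
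\end{proof}

\subsection{The Bound on the Size Is Needed}

One might hope that $\Euc$ contains all small ccdc's. It does not.

\begin{proposition}\label{prop:sharp}
There is a ccdc with $2^{\aleph_0}$ morphisms that has no embedding into $\Euc$.
\end{proposition}

\begin{proof}
We first work in $\Euc_K$ with $K=\N$, so that $\mu=2^{\aleph_0}$. The module $\widehat\N$ has a bilinear pointwise product with unit $1$. For $Z\subseteq\N^k$ define $\chi_Z:\widehat\N^k\to\widehat\N$ by letting $\chi_Z(\vec r)(\xi)$ be $1$ if $(|r_1(\xi)|,\dots,|r_k(\xi)|)\in Z$, and $0$ otherwise. If $h$ is a tuple of polynomials over $\N$ and $\Delta\subseteq\N^2$ is the diagonal, then
\begin{equation}\label{eq:chi}
\chi_Z\circ h=\chi_{h^{-1}Z},\qquad\chi_{Z\cap Z'}=\chi_Z\cdot\chi_{Z'},\qquad\chi_\Delta(r,r)=1.
\end{equation}
Let $N$ be the least submodule of $\widehat\N$ that contains $1$ and is closed under components, the product and all $\chi_Z$. It is Euclidean and has at most $\mu$ elements.

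Let $\catC=\catC_{\lambda\beta^d}$, with its reflexive object $U$, and let $a=\Int{\lambda x.x}\in A_U$, which is not $0$. The families $r\cdot a$, for $r\in N(B)$, are tame by Lemma~\ref{lem:tame}, and there are at most $\mu$ of them. So we may add them to the generators of $\cS$ in Subsection~\ref{ssec:J}. We obtain a reflexive object $JU$ and a morphism $\iota:N\to JU$, $r\mapsto r\cdot a$, with $\iota(1)\ne\iota(0)$. Let $\mathbf D$ be the subcategory of $\Euc_K$ generated, under the operations of a ccdc, by $\iota$, $\App$, $\Abs$, the product and unit of $N$, and the $\chi_Z$. It has $\mu$ morphisms.

Suppose that $G:\mathbf D\to\Euc$ is an embedding, and put $E=GJU$. Currying and $\Abs$ give an injection of $\Euc(E,E)$ into $E(\N)$. We contradict this by finding a different endomorphism of $E$ for each subset of $E(\N)$.

For each finitely presented rig $B$ fix generators $b_1,\dots,b_k$ and finitely many relations $f_j=g_j$, with $k=0$ for $B=\N$. Identify $\Hom(B,\N)$ with the set $Z_B\subseteq\N^k$ of solutions. For $Z\subseteq Z_B$ put
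\[
\Theta_B(Z)=(G\chi_Z)(b_11,\dots,b_k1)\in GN(B).
\]
The product of $GN$ is bilinear, so $b\mapsto b1$ is a rig homomorphism $B\to GN(B)$. By \eqref{eq:chi},
\[
\Theta_B(Z_B)=\prod_j(G\chi_\Delta)\big(f_j(\vec b)1,g_j(\vec b)1\big)=1.
\]
Let $\beta:B\to C$ be given on the generators by a tuple $h$ of polynomials. Using \eqref{eq:chi} and $\Theta_C(Z_C)=1$, we get
\[
\beta\,\Theta_B(Z)=\Theta_C(h^{-1}Z\cap Z_C)=\Theta_C(\{\eta\mid\eta\beta\in Z\}).
\]
Hence, for every $Q\subseteq E(\N)$, the functions
\[
E(B)\to E(B),\qquad e\mapsto(G\iota)\big(\Theta_B(\{\xi:B\to\N\mid\xi e\in Q\})\big)
\]
form a morphism $E\to E$. It sends $e\in E(\N)$ to $(G\iota)(1)$ if $e\in Q$, and to $(G\iota)(0)$ otherwise. These two elements differ, because $G$ is faithful. This contradicts Cantor's theorem.
\end{proof}

\section{Completeness}\label{sec:complete}

\subsection{The Differential Lambda Calculus}

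We can now prove the main result.

\begin{theorem}[Soundness and Completeness]\label{thm:complete}
Let $\cT$ be a set of equations between differential $\lambda$-terms.
\begin{enumerate}[(i)]\itemsep0pt
\item $\cT$ is a differential $\lambda$-theory if and only if $\cT=\Th(\cU,\delta)$ for a model $(\cU,\delta)$ in $\Euc$.
\item $\cT$ is a differentially extensional differential $\lambda$-theory if and only if $\cT=\Th(\cU)$ for a linear reflexive object $\cU$ in $\Euc$.
\item $\cT$ is an extensional differential $\lambda$-theory if and only if $\cT=\Th(\cU)$ for an extensional linear reflexive object $\cU$ in $\Euc$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications from right to left are contained in Theorem~\ref{thm:sound}. Conversely, let $\cT$ be a differential $\lambda$-theory. Proposition~\ref{prop:term} gives a model with theory $\cT$ in the countable ccdc $\catC_\cT$, and Theorem~\ref{thm:embed} gives an embedding $J:\catC_\cT\to\Euc$.

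The axioms of a model are equations built from operations that $J$ preserves. So the image of the model is a model $(\cU,\delta)$ in $\Euc$. By induction on $S$, the interpretation of $S$ in this model is $J\Int{S}$. Since $J$ is faithful, $\Th(\cU,\delta)=\cT$. This proves (i).

If $\cT$ is differentially extensional, then $\delta=\delta_0$ by Theorem~\ref{thm:sound}. If $\cT$ is extensional, then in addition $\cU$ is extensional. This proves (ii) and (iii).
\end{proof}

By Theorem~\ref{thm:sound}, no other ccdc gives more theories in (ii). Since $\lambda\beta^d$ is not differentially extensional, the morphism $\delta$ cannot be omitted from (i).

\subsection{The Resource Calculus}

We refer to \cite[Section~6]{Man10} for the resource calculus, its theories and its least theory $\lambda\beta^r$. That section defines translations $(-)^r$ from differential terms to sums of resource terms, and $(-)^d$ in the other direction. A sum $\mathbb M$ of resource terms is interpreted as $\Int{\mathbb M^d}$. The translation $(-)^r$ is additive and satisfies, up to $\lambda\beta^r$,
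\[
(\lambda x.S)^r=\lambda x.S^r,\qquad(ST)^r=S^r[(T^r)^!],\qquad(\Der{S}{T})^r=\lambda y.S^r[T^r,y^!].
\]
We use two results proved there: $\lambda\beta^d\vdash S=T$ implies $\lambda\beta^r\vdash S^r=T^r$; and $\lambda\beta^r\vdash(\mathbb M^d)^r=\mathbb M$.

\begin{corollary}\label{cor:resource}
For every resource $\lambda$-theory $\cR$ there is a linear reflexive object in $\Euc$ such that, for all sums $\mathbb M,\mathbb M'$ of resource terms, $\cR\vdash\mathbb M=\mathbb M'$ if and only if $\mathbb M$ and $\mathbb M'$ have the same interpretation.
\end{corollary}

\begin{proof}
Let $\cT=\{S=T\mid\cR\vdash S^r=T^r\}$. By the displayed equations $\cT$ is a congruence, and by the first quoted result it contains $\lambda\beta^d$. It is differentially extensional, since in $\lambda\beta^r$
\[
(\lambda x.(\Der{s}{t})x)^r=\lambda x.(\lambda y.s^r[t^r,y^!])[x^!]=\lambda x.s^r[t^r,x^!]=(\Der{s}{t})^r.
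\]
So $\cT=\Th(\cU)$ for some $\cU$ in $\Euc$, by Theorem~\ref{thm:complete}(ii). By the second quoted result, $\cT\vdash\mathbb M^d=\mathbb M'^d$ if and only if $\cR\vdash\mathbb M=\mathbb M'$.
\end{proof}

\section{Discussion, Related Works and Further Works}\label{sec:discussion}

\subsection{Related Works}

Kock \cite{Kock86} embedded convenient vector spaces in the Cahiers topos as Kock--Lawvere modules, preserving exponentials. Theorem~\ref{thm:embed} is a statement of the same kind for arbitrary ccdc's. Garner \cite{Garner18} embeds every small tangent category in a representable one. Garner and Lemay \cite{GL21} embed every small Cartesian differential category in the co-Kleisli category of a model of differential linear logic. Those embeddings are always full and do not require a closed structure. Ours has a target that depends only on the size of the category.

The construction of $c$ is a finite extension argument in the style of Kleene and Post \cite{KP54}. The idea of adjoining generic elements to exclude unwanted morphisms is familiar from the realization of rings as endomorphism rings \cite{Corner63}.

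\subsection{Further Works}

The category $\Euc$ is independent of the syntax, but the modules representing a theory are constructed from its terms. We do not obtain a method for deciding equations, nor any information about the theories of Scott-continuous models.

We do not know whether every countable ccdc has a \emph{full} embedding into $\Euc$. When $\catC$ is not well-pointed, the morphisms $JX\to JY$ are exactly the morphisms of $\catC$ with parameters from $V$.

\appendix
\section{Technical Appendix}\label{app}

\subsection{Proof of Proposition~\ref{prop:term}}\label{app:term}

\emph{Tuples of terms.} Let $\mathbf L$ have the natural numbers as objects. A morphism $n\to m$ is an $m$-tuple of terms with free variables among $x_1,\dots,x_n$, taken modulo $\cT$. Composition is substitution, products are given by addition of objects, and sums are componentwise. We define the derivative on each component by $DS(\vec v,\vec x)=\sum_i\ds{S}{x_i}{v_i}$. With $\bar S=\lambda x_1\dots x_n.S$, the axioms $(\beta)$ and $(\beta_D)$ give
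\begin{equation}\label{eq:DS}
DS(\vec v,\vec x)=\sum_{i}\big(\Der{(\bar Sx_1\cdots x_{i-1})}{v_i}\big)x_i\cdots x_n,
\end{equation}
so $D$ is well defined modulo $\cT$.

Axioms D1, D3 and D4 are immediate. The $i$-th summand of \eqref{eq:DS} is additive in $v_i$, and differential substitution for $v_i$ acts on it as ordinary substitution. This gives D2 and D6. Axiom D7 says that $\ds{}{x}{v}$ and $\ds{}{y}{v'}$ commute for fresh variables $v,v'$, which is the Schwarz lemma \cite{ER03,Man10}. For D5, note that $S\{\vec T/\vec x\}=\bar ST_1\cdots T_n$ in $\cT$. Since $\bar S$ is closed, the clause for application gives
\[
D(\bar ST_1\cdots T_n)=\sum_i\big(\Der{(\bar ST_1\cdots T_{i-1})}{DT_i}\big)T_i\cdots T_n.
\]
This is \eqref{eq:DS} with $D\vec T$ and $\vec T$ substituted for $\vec v$ and $\vec x$.

Define $\ap:m+n\to m$ by $\ap(\vec p,\vec x)=(p_jx_1\cdots x_n)_j$. For $f:k+n\to m$, define $\cur f=(\lambda\vec x.f_j)_j:k\to m$. Then $\cur$ is additive and satisfies D8 in place of $\Lambda$, because differential substitution commutes with abstraction. Also
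\begin{equation}\label{eq:weak}
\begin{gathered}
\ap\circ(\cur f\times\Id)=f,\qquad(\cur f)\circ g=\cur(f\circ(g\times\Id)),\\
D\ap((p',0),(p,x))=\ap(p',x).
\end{gathered}
\end{equation}

\emph{Splitting linear idempotents.} The objects of $\catC_\cT$ are the pairs $(n,e)$, where $e:n\to n$ is a linear idempotent of $\mathbf L$. A morphism $(n,e)\to(m,e')$ is an $f:n\to m$ with $f=e'fe$, and the identity of $(n,e)$ is $e$. The product is $(n+m,e\times e')$. Since $e'$ is additive, sums of morphisms are morphisms. By D5 and linearity, $Df=e'\circ Df\circ(e\times e)$, so derivatives of morphisms are morphisms. Axioms D1--D7 are inherited; for D3 use $De=e\circ\pi_1$.

For $X=(n,e)$ and $Y=(m,e')$ put
\[
\ev=e'\circ\ap\circ(\Id\times e),\qquad E=\cur(\ev).
\]
By \eqref{eq:weak}, $\ev\circ(E\times e)=\ev$, and so $E\circ E=E$. By D8 for $\cur$ and the last equation of \eqref{eq:weak}, $E$ is linear. Set $X\To Y=(m,E)$ and $\Lambda=\cur$. For $f:Z\times X\to Y$ and $g:Z\to(X\To Y)$, \eqref{eq:weak} shows that $\cur f$ is a morphism $Z\to(X\To Y)$, and that
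\[
\ev\circ(\cur f\times e)=f,\qquad\cur(\ev\circ(g\times e))=E\circ g=g.
\]
Thus $\catC_\cT$ is Cartesian closed. Additivity of $\Lambda$ and D8 are inherited, so it is a countable ccdc.

\emph{The model.} Let $U=(1,\Id)$. Then $U\To U=(1,E)$, with $E(p)=\lambda x.px$. Take $\App=\Abs=E$, which makes $U$ a linear reflexive object, and put $\delta(a,b)=\Der{a}{b}$.

Axiom L1 follows from the definition of differential substitution, and L2 is the permutative equality. We have $\partial(p,b)=\lambda x.(\Der{p}{b})x$, and $(\beta_D)$ gives $\Der{(\lambda x.ax)}{b}=\lambda x.(\Der{a}{b})x$. Axioms L3 and L4 follow from these two equations. Finally, an induction on $S$ shows that $\Int{S}_{\vec x}$ is the class of $S$ modulo $\cT$. So the theory of this model is $\cT$.\qed

\subsection{Proof of Lemma~\ref{lem:weil}}\label{app:weil}

Put $f^{(0)}=f$, and let $f^{(n+1)}(a;v_1,\dots,v_{n+1})$ be the partial derivative of $f^{(n)}(a;v_1,\dots,v_n)$ with respect to $a$ in the direction $v_{n+1}$. It is a standard consequence of D1--D7 that $f^{(n)}$ is symmetric in the $v_j$ and linear, hence additive, in each of them \cite{CS11,GL21}. By induction on $n$ it follows that
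\begin{multline}\label{eq:higher}
(Df)^{(n)}\big((b,a);(b_1,v_1),\dots,(b_n,v_n)\big)\\
=f^{(n+1)}(a;v_1,\dots,v_n,b)+\sum_{j}f^{(n)}(a;v_1,\dots,v_{j-1},b_j,v_{j+1},\dots,v_n).
\end{multline}

Write an element of $A^+_X\otimes W$ as $a+\sum_{j=1}^rd_jv_j$, with $a,v_j\in A^+_X$ and $d_j^2=0$. Define
\[
f_W\Big(a+\sum_jd_jv_j\Big)=\sum_{I\subseteq\{1,\dots,r\}}d_I\,f^{(|I|)}\big(a;(v_j)_{j\in I}\big),\qquad d_I=\prod_{j\in I}d_j.
\]
This does not depend on the representation. Since there is no cancellation in $W$, each $d_j$ is a sum of non-constant monomials whose pairwise products vanish. So splitting $d_jv_j$ into monomial summands does not change the right-hand side. Merging $dv+dv'$ into $d(v+v')$ does not change it either, by additivity and $d^2=0$. Nor does deleting a summand in which $d_j$ or $v_j$ is $0$. These moves lead to the expansion in the monomial basis.

(i) Homomorphisms of Weil rigs preserve the equation $d^2=0$, and substitutions commute with each $f^{(n)}$. The formula introduces no new variables.

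(iii) Write the two elements of $A^+_X\otimes W$ as $a+\sum_jd_jv_j$ and $b+\sum_jd_jb_j$, with the same $d_j$. Apply the definition to $a+\sum_jd_jv_j+\eps b+\sum_j(\eps d_j)b_j$. The part without $\eps$ is $f_W(a+\sum_jd_jv_j)$. The coefficient of $\eps$ is
\[
\sum_Id_I\,f^{(|I|+1)}\big(a;(v_j)_{j\in I},b\big)+\sum_I\sum_{k\notin I}d_Id_k\,f^{(|I|+1)}\big(a;(v_j)_{j\in I},b_k\big).
\]
By \eqref{eq:higher} this is $(Df)_W(b+\sum_jd_jb_j,\ a+\sum_jd_jv_j)$.

(ii) We use induction on $m$, for $W=W_m$ and all morphisms at once. For $m=0$, $f_W$ is composition with $f$. The inductive step follows from (iii) and D1, D3, D4, D5.

(iv) Additivity follows from (ii). If $d^2=0$, then (iii), naturality along $\eps\mapsto d$ and \eqref{eq:Dev} give $\ev(dp,b)=\ev(0,b)+d\,D\ev((p,0),(0,b))=d\,\ev(p,b)$. Every element of $W$ is a sum of copies of $1$ and of monomials of square zero, which completes the proof.\qed

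\end{document}
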